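\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\oP}{\mathcal{P}}
\newcommand{\oQ}{\mathcal{Q}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\glue}[2]{\mathbin{{}_{#1}{\bullet}_{#2}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}{Corollary}[theorem]

\title{The Leibniz rule for modular operads and Beilinson-Drinfeld algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubek, Jur\v{c}o, Peksov\'a and Pulmann proved that the formal functions on a modular operad with a connected sum satisfy the identities of a Beilinson-Drinfeld algebra. We give a short proof of their theorem in its full generality. We regard functions as the scalars among tensor fields, which inherit the operadic axioms and can be differentiated. The two main identities then take one application of the Leibniz rule each. Finally, we recover Barannikov's identities by the same calculus.
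\end{abstract}

\section{Introduction}

The algebra behind the Batalin-Vilkovisky (BV) formalism \cite{BV} rests on an exercise in calculus. On an odd symplectic vector space, the operator $\Delta$ takes two derivatives of a function and contracts their indices. Writing derivatives as subscripts and ignoring signs, we have
\[ (XY)_{ab}=X_{ab}Y+XY_{ab}+X_aY_b+X_bY_a . \]
After contraction, the first two terms give $\Delta X$ and $\Delta Y$, and the last two give the bracket.

Barannikov \cite{Barannikov} extended $\Delta$ and the bracket to spaces of invariants built from a modular operad \cite{GK}. Doubek, Jur\v{c}o, Peksov\'a and Pulmann \cite{DJPP} supplied a product, using their notion of a \emph{connected sum}; see also the announcement \cite{Peksova}. Their main result, \cite[Theorem~28]{DJPP}, says that these operations are related as in a Beilinson-Drinfeld (BD) algebra, with the addition of a handle as the formal parameter. Their proof expands the identities into sums over decompositions of $\{1,\dots,n\}$. A summand involves up to four auxiliary bijections and a sign depending on up to six degrees, and sums over different index sets have to be matched.

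The aim of this note is to show that the calculus exercise already proves the general theorem. We view a function as a family indexed by all finite sets of legs, and differentiate it by giving a name to one leg. Families with named legs, which we call \emph{tensor fields}, obey the same axioms as the operad, and differentiation obeys the Leibniz rule. The proof of Theorem~\ref{thm:main} then contains no sums over decompositions and no bijections, and its only signs are those of the axioms and of the definition of the bracket. We allow an arbitrary odd modular operad with a connected sum as coefficients, and we do not assume that adding a handle is injective. Only definitions are taken from \cite{DJPP}.

The derivative we use comes from Joyal's theory of species \cite{Joyal}. The analogous theorem for the disjoint union is due to Kaufmann, Ward and Z\'u\~niga \cite{KWZ}. Remark~\ref{rem:literature} describes what we owe to these and other works.

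\subsection{Notations and conventions}

The ground field $\Bbbk$ has characteristic zero. Vector spaces are $\mathbb Z$-graded, their products are taken degreewise, and $|x|$ is the degree of $x$. We use the Koszul rule $(f\otimes g)(x\otimes y)=(-1)^{|g||x|}fx\otimes gy$ and the symmetry $\tau(x\otimes y)=(-1)^{|x||y|}y\otimes x$. A chain map satisfies $df=(-1)^{|f|}fd$, where $|d|=1$. A binary operation $m$ written between $x$ and $y$ means $m(x\otimes y)$, with no sign.

We put $[n]=\{1,\dots,n\}$ and suppress the canonical identifications between disjoint unions. A sum over $A\sqcup B=C$ runs over ordered pairs of complementary, possibly empty, subsets of $C$. The letters $a,b,i,j$ denote distinct labels.

\section{Modular operads with a connected sum}

We recall the definitions of \cite[Section~2]{DJPP}, keeping their names for the axioms. Let $C$ be a finite set, whose elements are called legs, and let $G\in\frac12\mathbb Z_{\ge0}$. The pair $(C,G)$ is \emph{stable} if $2(G-1)+\card C>0$.

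\begin{definition}\label{def:operad}
An \textbf{odd modular operad} $\oQ$ consists of dg vector spaces $\oQ(C,G)$, functorial in bijections of $C$ and zero for unstable pairs, and of degree 1 chain maps
\begin{align*}
\glue{a}{b}&\colon \oQ(C\sqcup\{a\},G)\otimes\oQ(C'\sqcup\{b\},G')\to\oQ(C\sqcup C',G+G'),\\
\bullet_{ab}=\bullet_{ba}&\colon \oQ(C\sqcup\{a,b\},G)\to\oQ(C,G+1),
\end{align*}
such that
\begin{itemize}
\item (MO1), (MO2) both maps commute with relabelling of legs, including $a$ and $b$,
\item (MO3) $\glue{a}{b}=\glue{b}{a}\,\tau$,
\item (MO4) $\bullet_{ab}\,{\bullet_{ij}}=-{\bullet_{ij}}\,{\bullet_{ab}}$,
\item (MO5) $\bullet_{ab}\,(\glue{i}{j})=-{\bullet_{ij}}\,(\glue{a}{b})$ if $a,i$ lie on the first argument and $b,j$ on the second,
\item (MO6) $\bullet_{ab}\,(\glue{i}{j})=-(\glue{i}{j})({\bullet_{ab}}\otimes1)$ if $a,b$ lie on the first argument,
\item (MO7) $(\glue{a}{b})(1\otimes{\glue{i}{j}})=-(\glue{i}{j})({\glue{a}{b}}\otimes1)$ if $b,i$ lie on the middle argument.
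\end{itemize}
For a \textbf{modular operad}, the maps have degree 0 and are written with $\circ$, and the four minus signs are dropped.
\end{definition}

\subsection{Connected sum}

\begin{definition}\label{def:sum}
A \textbf{connected sum} on an odd modular operad $\oQ$ consists of degree 0 chain maps
\[ \#_2\colon\oQ(C,G)\otimes\oQ(C',G')\to\oQ(C\sqcup C',G+G'+1),\qquad \#_1\colon\oQ(C,G)\to\oQ(C,G+2). \]
Abbreviating $\#_2(x\otimes y)$ to $xy$, we require that
\begin{itemize}
\item (CS1) both maps commute with relabelling of legs,
\item (CS2) $xy=(-1)^{|x||y|}yx$,
\item (CS3) $(xy)z=x(yz)$ and $(\#_1x)y=\#_1(xy)$,
\item (CS4) $\bullet_{ab}\#_1x=\#_1{\bullet_{ab}}x$,
\item (CS5a) $\bullet_{ab}(xy)=\begin{cases}(\bullet_{ab}x)y&\text{if $a,b$ lie on $x$,}\\ (-1)^{|x|}x(\bullet_{ab}y)&\text{if $a,b$ lie on $y$,}\\ \#_1(x\glue{a}{b}y)&\text{if $a$ lies on $x$ and $b$ on $y$,}\\ \#_1(x\glue{b}{a}y)&\text{if $b$ lies on $x$ and $a$ on $y$,}\end{cases}$
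\item (CS5b) $(\#_1x)\glue{a}{b}y=\#_1(x\glue{a}{b}y)$,
\item (CS6) $x\glue{a}{b}(yz)=\begin{cases}(x\glue{a}{b}y)z&\text{if $b$ lies on $y$,}\\ (-1)^{(|x|+1)|y|}\,y(x\glue{a}{b}z)&\text{if $b$ lies on $z$.}\end{cases}$
\end{itemize}
As equalities of maps these axioms contain no signs. Indeed, the three signed expressions are the values of $\#_2\tau$, $\#_2(1\otimes\bullet_{ab})$ and $\#_2(1\otimes{\glue{a}{b}})(\tau\otimes1)$. The same equalities of maps define a connected sum on a modular operad.
\end{definition}

\begin{remark}\label{rem:literature}
The disjoint union of surfaces satisfies similar axioms without $\#_1$, and leads to a BV algebra \cite{KWZ}; a formulation on the limit of the operad is \cite[Theorem~5.4]{KW}. Deriving operations and signs from a single odd operad, as we do next, is a guiding principle of \cite{KWZ} and of the totalisation in \cite[Section~2]{DSVV}. Sums over $A\sqcup B=C$, the derivative $C\mapsto\{a\}\sqcup C$ and the product rule relating them are Joyal's \cite{Joyal}. The resulting products on invariants are studied in \cite{AM}. Our subscripts imitate Penrose's abstract indices.

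Sorting terms by the positions of the glued legs is also the idea underlying the proof in \cite{DJPP}. What we add is the passage to tensor fields. There the sorting is done once, for a single leg, and serves for all the identities.
\end{remark}

\subsection{Tensor product and the connected sum}

From now on, $\oP$ is a modular operad and $\oQ$ is an odd modular operad, each with a connected sum. For $k$-ary operations $f$ of $\oP$ and $g$ of $\oQ$, let $f\boxtimes g$ be $f\otimes g$ preceded by the symmetry $(\oP\otimes\oQ)^{\otimes k}\cong\oP^{\otimes k}\otimes\oQ^{\otimes k}$. Put
\[ \oR(C,G)=\oP(C,G)\otimes\oQ(C,G),\qquad d=d_\oP\otimes1-1\otimes d_\oQ , \]
and define each structure map of $\oR$ as the $\boxtimes$-product of the corresponding maps of $\oP$ and $\oQ$.

\begin{lemma}\label{lem:tensor}
$\oR$ is an odd modular operad with a connected sum.
\end{lemma}
\begin{proof}
The operations of $\oP$ have degree 0, so $\boxtimes$ commutes without signs with composition and with permutation of arguments. Each axiom for $\oR$ is therefore the $\boxtimes$-product of that axiom for $\oP$ and for $\oQ$. The structure maps of $\oQ$ are also chain maps for $-d_\oQ$, so those of $\oR$ are chain maps for $d$.
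\end{proof}

We write $\oR(C)=\prod_G\oR(C,G)$. The structure maps and their axioms extend to these products, since only finitely many input genera contribute to a given output genus.

\section{Beilinson-Drinfeld algebras and the Leibniz rule}

\subsection{Formal functions}

In terms of $\oR$, the definitions of \cite[Sections~3.2 and~3.3]{DJPP} read as follows.

\begin{definition}\label{def:fun}
A \textbf{formal function} is an element $X=(X^{(n)})_{n\ge0}$ of
\[ \Fun(\oP,\oQ)=\prod_{n\ge0}\oR([n])^{\Sigma_n}. \]
The operators $d$ and $\sharp=\#_1$ act componentwise, and
\begin{align*}
(\Delta X)^{(n)}&=\bullet_{ab}\,\theta X^{(n+2)},\\
(X\star Y)^{(n)}&=\sum_{A\sqcup B=[n]}(\theta X^{(p)})(\theta Y^{(q)}),\\
\{X,Y\}^{(n)}&=2(-1)^{|X|}\sum_{A\sqcup B=[n]}\theta X^{(p+1)}\glue{a}{b}\theta Y^{(q+1)}.
\end{align*}
Here $p=\card A$, $q=\card B$, and each $\theta$ is a relabelling by an arbitrary bijection. Its target is $\{a,b\}\sqcup[n]$ in the first line, $A$ or $B$ in the second, and $\{a\}\sqcup A$ or $\{b\}\sqcup B$ in the third.
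\end{definition}

\subsection{Tensor fields and their derivatives}

\begin{definition}\label{def:fields}
Let $S$ be a finite set. A \textbf{tensor field} with indices $S$ is a family of elements $X(C)\in\oR(S\sqcup C)$, one for each finite set $C$, such that every bijection $C\to D$ carries $X(C)$ to $X(D)$. Tensor fields with indices $S$ form a graded vector space $\oT(S)$.

Let $u$ be $d$, $\#_1$, $\bullet_{ij}$ or a relabelling of indices, and let $m$ be $\#_2$ or $\glue{i}{j}$, where $i,j$ are indices. We let these operations act on tensor fields by
\begin{equation}\label{eq:ops}
(uX)(C)=u\big(X(C)\big),\qquad m(X\otimes Y)(C)=\sum_{A\sqcup B=C}m\big(X(A)\otimes Y(B)\big).
\end{equation}
The results are tensor fields because the operations of $\oR$ commute with relabelling. The \textbf{derivative} of $X\in\oT(S)$ is the tensor field $X_a\in\oT(S\sqcup\{a\})$, of the same degree, given by
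\[ X_a(C)=X(\{a\}\sqcup C). \]
\end{definition}

For $X\in\oT(\emptyset)$, an iterated derivative is $X_{a\dots b}(C)=X(\{a,\dots,b\}\sqcup C)$. So the order of the subscripts is irrelevant, and relabelling the indices just renames the subscripts. By (MO1) and (MO2) in $\oR$, subscripts that are contracted by $\bullet_{ab}$ or $\glue{a}{b}$ may therefore be renamed freely.

\begin{lemma}\label{lem:leibniz}
The operations \eqref{eq:ops} satisfy all the identities of Definitions~\ref{def:operad} and~\ref{def:sum}, including compatibility with $d$, with indices in the role of legs and with the genus omitted. Moreover, we have the \textbf{Leibniz rule}
\begin{equation}\label{eq:leibniz}
(uX)_a=u(X_a),\qquad m(X\otimes Y)_a=m(X_a\otimes Y)+m(X\otimes Y_a).
\end{equation}
\end{lemma}
\begin{proof}
Each side of an identity is a composite of operations in which the arguments $X^1,\dots,X^k$ occur once each. By \eqref{eq:ops}, its value at $C$ is the sum, over all $C_1\sqcup\dots\sqcup C_k=C$, of the same composite in $\oR$ applied to $X^1(C_1)\otimes\dots\otimes X^k(C_k)$. The two sides thus agree term by term, by Lemma~\ref{lem:tensor}.

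The first formula in \eqref{eq:leibniz} holds by definition. The second says that in a decomposition of $\{a\}\sqcup C$ into two parts, $a$ lies either in the first part or in the second.
\end{proof}

\begin{lemma}\label{lem:scalars}
Evaluation on the sets $[n]$ identifies $\oT(\emptyset)$ with $\Fun(\oP,\oQ)$ as a dg vector space. Under this identification,
\begin{equation}\label{eq:dictionary}
X\star Y=XY,\qquad \sharp X=\#_1X,\qquad \Delta X=\bullet_{ab}X_{ab},\qquad \{X,Y\}=2(-1)^{|X|}X_a\glue{a}{b}Y_b .
\end{equation}
In particular, the operations of Definition~\ref{def:fun} are well defined.
\end{lemma}
\begin{proof}
An element $X\in\oT(\emptyset)$ satisfies $X(C)=\theta X([n])$ for every bijection $\theta\colon[n]\to C$. Hence the elements $X^{(n)}=X([n])$ are invariant and determine $X$. Conversely, invariant elements $X^{(n)}$ define a tensor field by $X(C)=\theta X^{(n)}$. Substituting this equality into Definition~\ref{def:fun} gives \eqref{eq:dictionary} evaluated at $[n]$.
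\end{proof}

\begin{example}
The terminology comes from the case where the stable components of $\oR$ are $\bigotimes_CV^*$, for a finite-dimensional odd symplectic space $V$. In each genus, a tensor field is then a formal power series on $V$ with values in $\bigotimes_SV^*$, whose $n$-th derivative at the origin is $X([n])$. The field $X_a$ is its gradient.
\end{example}

\subsection{The Leibniz rule and the commutative product}

\begin{theorem}[{\cite[Theorem~28]{DJPP}}]\label{thm:main}
Let $\oP$ be a modular operad and $\oQ$ an odd modular operad, each with a connected sum. The following hold for homogeneous $X,Y,Z\in\Fun(\oP,\oQ)$.
\begin{enumerate}
\item $X\star Y=(-1)^{|X||Y|}Y\star X$ and $(X\star Y)\star Z=X\star(Y\star Z)$.
\item $\Delta(X\star Y)=(\Delta X)\star Y+(-1)^{|X|}X\star\Delta Y+(-1)^{|X|}\sharp\{X,Y\}$.
\item $\{X,Y\star Z\}=\{X,Y\}\star Z+(-1)^{(|X|+1)|Y|}\,Y\star\{X,Z\}$.
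\item $\sharp$ and $\star$ are chain maps for $d$.
\item $\Delta\sharp X=\sharp\Delta X$, \ $\{\sharp X,Y\}=\{X,\sharp Y\}=\sharp\{X,Y\}$ \ and \ $(\sharp X)\star Y=X\star\sharp Y=\sharp(X\star Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \eqref{eq:dictionary} and compute in $\oT$, where the axioms hold by Lemma~\ref{lem:leibniz}.

\textbf{Points 1 and 4} are part of Definition~\ref{def:sum}, read in $\oT(\emptyset)$.

\textbf{Point 2.} By the Leibniz rule and (CS5a),
\begin{align*}
\Delta(XY)&=\bullet_{ab}\big(X_{ab}Y+XY_{ab}+X_aY_b+X_bY_a\big)\\
&=(\Delta X)Y+(-1)^{|X|}X\,\Delta Y+\sharp\big(X_a\glue{a}{b}Y_b+X_b\glue{b}{a}Y_a\big).
\end{align*}
The last two terms differ only in the names of contracted indices, so their sum is $(-1)^{|X|}\{X,Y\}$.

\textbf{Point 3.} By the Leibniz rule and (CS6),
\[ X_a\glue{a}{b}(YZ)_b=X_a\glue{a}{b}(Y_bZ+YZ_b)=(X_a\glue{a}{b}Y_b)Z+(-1)^{(|X|+1)|Y|}\,Y(X_a\glue{a}{b}Z_b). \]
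Now multiply by $2(-1)^{|X|}$.

\textbf{Point 5.} The operator $\sharp$ commutes with derivatives by \eqref{eq:leibniz} and with $\bullet_{ab}$ by (CS4). It can be pulled out of the first argument of $\glue{a}{b}$ and $\#_2$ by (CS5b) and (CS3), and hence out of the second by (MO3) and (CS2).
\end{proof}

\begin{remark}
This completes the proof of the main theorem. We have used neither division nor (MO4)--(MO7). In particular, the argument works over any commutative ring.
\end{remark}

\subsection{Beilinson-Drinfeld algebras}

A BD algebra also requires some identities that do not involve the product. They are quoted in \cite{DJPP} from \cite{Barannikov,DJM}. For completeness, we derive them from the Leibniz rule as well.

\begin{theorem}[\cite{Barannikov}]\label{thm:barannikov}
On $\Fun(\oP,\oQ)$ we have $d^2=\Delta^2=d\Delta+\Delta d=0$ and
\begin{align}
\{X,Y\}&=-(-1)^{(|X|+1)(|Y|+1)}\{Y,X\},\label{eq:sym}\\
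D\{X,Y\}&=\{DX,Y\}-(-1)^{|X|}\{X,DY\}\qquad\text{for }D=d,\Delta,\label{eq:der}\\
\{X,\{Y,Z\}\}&=\{\{X,Y\},Z\}+(-1)^{(|X|+1)(|Y|+1)}\{Y,\{X,Z\}\}.\label{eq:jacobi}
\end{align}
\end{theorem}
\begin{proof}
Put $\beta(X,Y)=X_a\glue{a}{b}Y_b$. Axiom (MO3) gives $\beta\tau=\beta$, which is \eqref{eq:sym}. Equation \eqref{eq:der} means $D\beta=-\beta(D\otimes1+1\otimes D)$. All claims involving $d$ hold because $d$ is a differential commuting with derivatives, and $\bullet_{ab}$ and $\glue{a}{b}$ are odd chain maps.

By the Leibniz rule, $\Delta^2X=\bullet_{ab}\,{\bullet_{ij}}X_{abij}$ and
\[ \Delta\beta(X,Y)=\bullet_{ab}\big(X_{abi}\glue{i}{j}Y_j+X_i\glue{i}{j}Y_{abj}+X_{ai}\glue{i}{j}Y_{bj}+X_{bi}\glue{i}{j}Y_{aj}\big). \]
Renaming $(a,b)\leftrightarrow(i,j)$ and using (MO4) and (MO5), we see that $\Delta^2X$ and the third term equal their own negatives. So they vanish, and so does the fourth term, which is the third with $a$ and $b$ exchanged. The first term is $-\beta(\Delta X,Y)$ by (MO6). The second is $-(-1)^{|X|}\beta(X,\Delta Y)$ by (MO3) and (MO6). This proves \eqref{eq:der}.

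For \eqref{eq:jacobi}, put $t(X\otimes Y\otimes Z)=(X_a\glue{a}{b}Y_{bi})\glue{i}{j}Z_j$, and let $\Sigma_3$ permute the arguments with Koszul signs. The Leibniz rule and (MO3) give $\beta(\beta\otimes1)=t+t(\tau\otimes1)$. The cyclic sum of $\beta(\beta\otimes1)$ is therefore $\sum_{\sigma\in\Sigma_3}t\sigma$. If $r$ exchanges the outer arguments, then (MO7) and (MO3) give
\[ (\glue{i}{j})({\glue{a}{b}}\otimes1)=-(\glue{a}{b})(1\otimes{\glue{i}{j}})=-(\glue{b}{a})({\glue{j}{i}}\otimes1)\,r . \]
Hence $t=-tr$, and the terms $t\sigma$ and $tr\sigma$ cancel in pairs. Using $\beta\tau=\beta$, the vanishing of the cyclic sum reads
\[ \beta(\beta(X,Y),Z)+(-1)^{|X|}\beta(X,\beta(Y,Z))+(-1)^{(|X|+1)|Y|}\beta(Y,\beta(X,Z))=0 . \]
Multiplying by $4(-1)^{|Y|}$ gives \eqref{eq:jacobi}.
\end{proof}

In the conventions of \cite{DJPP}, a non-unital dg \textbf{BD algebra} is a flat graded $\Bbbk[[\varkappa]]$-module with $\Bbbk[[\varkappa]]$-multilinear operations $d$, $\Delta$, $\{-,-\}$ and $\star$ that satisfy the identities of Theorems~\ref{thm:main} and~\ref{thm:barannikov}, with $\varkappa$ in place of $\sharp$.

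\begin{corollary}[{\cite[Section~3.4]{DJPP}}]
With $\varkappa$ acting as $\sharp$, the space $\Fun(\oP,\oQ)$ satisfies all axioms of a non-unital dg BD algebra except possibly flatness. It is flat if and only if $\sharp$ is injective.
\end{corollary}
\begin{proof}
Power series in $\sharp$ act because $\sharp$ raises $G$ by 2. The operations commute with $\sharp$ and never lower $G$, so they are $\Bbbk[[\varkappa]]$-multilinear. A module over the discrete valuation ring $\Bbbk[[\varkappa]]$ is flat exactly when it is torsion-free \cite[Corollary~6.3]{Eisenbud}, that is, when $\varkappa$ acts injectively.
\end{proof}

\end{document}
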